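# Beating 3/2 for the Minimum $k$-Edge Connected Multi-Subgraph Problem for Every $k\ge 4$

Claude

*Autonomous unpublished manuscript*

## Abstract

We give randomized approximation algorithms for weighted $k$-ECSM with factors $1.579$, $1.434$, $1.471$ and $1.414$ for $k=3,4,5,7$. Together with known results for larger $k$, this gives a $1.471$-approximation for every $k\ge4$.

## 1 Introduction

The input to the minimum $k$-edge connected spanning multi-subgraph problem, $k$-ECSM, is a connected graph $G=(V,E)$ on $n\ge2$ vertices with costs $c:E\to\mathbb R_{\ge0}$. We may buy any number of copies of each edge, and we seek a cheapest multiset with at least $k$ edges in every cut. Replacing an edge by a path between its endpoints decreases no cut, so we assume that $G$ is complete and $c$ is a metric.

The classical approach goes back to Frederickson and JáJá [FJ81, FJ82]. It takes $\lfloor k/2\rfloor$ Christofides–Serdyukov tours, plus a spanning tree if $k$ is odd. This gives factor $\frac32$ for even $k$ and $\frac32+\frac1{2k}$ for odd $k$. The rounding of Karlin, Klein and Oveis Gharan [KKO22] lowers these factors by a minute amount, of order $10^{-36}$.

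For large $k$ much more is known. Pritchard [Pri11] conjectured that $1+O(1/k)$ is achievable. Karlin, Klein, Oveis Gharan and Zhang [KKOZ22] obtained $1+5.06/\sqrt k$ by sampling spanning trees. Their bound is below $3/2$ only for $k$ above 100, and they expected their algorithm to cross this threshold much earlier. Hershkowitz, Klein and Zenklusen [HKZ24] then proved Pritchard's conjecture with factor $1+10/k$. Nutov and Cohen [NC25] obtained $1+4/k$, and Kumar and Swamy [KS25] obtained $1+2/k$ for even $k$ and $1+3/k$ for odd $k$.

None of these large-$k$ results improves on the classical factor when $k\le5$. We improve it for $k=3,4,5$, and we improve [KS25] for $k=7$.

**Theorem 1.1 (Main).** *For $k\in\{3,4,5,7\}$ there is a randomized polynomial time algorithm for weighted $k$-ECSM that always returns a feasible solution. Its expected cost is at most the optimum times the factor in the last column below.*

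| $k$ | Earlier factor (up to the gain of [KKO22]) | $\rho_k$ | New factor |
|---|---|---|---|
| 3 | $5/3$ | $(4+2e^{-1})/3$ | $1.579$ |
| 4 | $3/2$ | $(5+2e^{-1})/4$ | $1.434$ |
| 5 | $8/5$ | $(6+10e^{-2})/5$ | $1.471$ |
| 7 | $10/7$ | $(8+38e^{-3})/7$ | $1.414$ |

For $k=6$ and all $k\ge8$, the factor of [KS25] is at most $4/3$. Hence **$k$-ECSM has a $1.471$-approximation for every $k\ge4$.**

The scope of this result is limited. It does not improve the dependence on $k$ as $k\to\infty$. It also falls short of the factor $1+1/k$, which would be optimal for odd $k$ against the following relaxation:

$$
\begin{aligned}
\min\quad & c(x)=\textstyle\sum_{f\in E}c(f)x_f\\
\text{s.t.}\quad & x(\delta(v))=k && \forall v\in V,\\
& x(\delta(S))\ge k && \forall\,\emptyset\ne S\subsetneq V,\\
& x\ge 0.
\end{aligned}\tag{1}
$$

Here $\delta(S)$ is the set of edges with exactly one endpoint in $S$. For metric costs the degree equations do not change the optimal value [GB93], so (1) is a lower bound on the optimum. We bound all costs against (1), which gives the following.

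**Corollary 1.2.** *For $k\in\{3,4,5,7\}$, the integrality gap of (1) is at most $\rho_k$.*

### 1.1 Proof Overview

We use the central idea of [KKOZ22]. If a cut is deficient in a union of spanning trees, then some tree crosses it in a single edge, and the cut can be repaired by doubling such edges. A tree edge is responsible for only one cut, so no union bound over cuts is needed.

**Warm-up algorithm.** For $k=3$, take a minimum spanning tree and one max-entropy tree. A cut is deficient only if both cross it exactly once. For a fixed cut, the random tree does so with probability at most about $1/e$, so this is the fraction of the minimum spanning tree that we double. To pass from $k=3$ to $k=4$ we apply the parity correction of Christofides and Serdyukov, with Wolsey's cost bound [Wol80]. This gains a unit of connectivity for half the price of a tree.

**Main algorithm.** For $k=2t-1$ we run the main algorithm of [KKOZ22] with just $t$ trees, choosing the repair edges without replacement. What is new is the analysis. In [KKOZ22], the probability of doubling an edge is the expectation of a ratio of two dependent random variables, and it is bounded with concentration inequalities. We evaluate it exactly, using the symmetry among the trees. It equals

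$$\frac{\mathbb E[\text{deficit of the cut}]}{t\cdot\mathbb P[\text{a tree crosses the cut once}]}.$$

We then prove that for $t\le4$ this quantity is at most its value when each tree crosses the cut $1+\mathrm{Poisson}(1)$ times.

## 2 Preliminaries

Let $x$ be an optimal solution of (1) and put $y=2x/k$. Then $y(\delta(v))=2$ for all $v$, and $y(\delta(S))\ge2$ for every cut. We use the following standard construction, as in [KKOZ22].

**Definition 2.1 ($G^0$ and $z$).** Fix $u\in V$. Form $G^0$ by replacing $u$ with two copies $u_0,v_0$, each joined to all of $V\setminus\{u\}$ at the original costs. Set $z_{u_0w}=z_{v_0w}=y_{uw}/2$, and let $z=y$ on all other edges. Thus $c(z)=c(y)$.

### 2.1 Basic Notation

We represent each cut of $G$ by its side $S\subseteq V\setminus\{u\}$, which also defines a cut of $G^0$. We write $E(S)$ for the set of edges inside $S$, and $\delta(S)_H$ for the number of edges of a multiset $H$ in $\delta(S)$. Multiset union is denoted by $\uplus$, and $a^+=\max\{a,0\}$.

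Identifying $u_0$ with $v_0$ turns a spanning tree of $G^0$ into a connected spanning multi-subgraph of $G$. We make this identification whenever we output a solution.

A cut $S$ is a *one-cut* of a tree $T$ if $\delta(S)_T=1$. Each edge of $T$ lies in at most one one-cut, which is found by deleting that edge from $T$.

### 2.2 Random Spanning Trees and Joins

**Fact 2.2.** *The vector $z$ lies in the spanning tree polytope of $G^0$.*

*Proof.* The entries of $z$ sum to $n=|V(G^0)|-1$. By Edmonds' description of the polytope [Edm70], it remains to show that $z(E(U))\le|U|-1$ for every nonempty $U\subseteq V(G^0)$.

For $R\subseteq V$ we have $y(E(R))=|R|-y(\delta(R))/2$. This is at most $|R|$, and at most $|R|-1$ if $R$ is nonempty and proper. The cases where $U$ contains both or neither of $u_0,v_0$ follow. Otherwise, let $R=U\setminus\{u_0,v_0\}$, which we may assume is nonempty. Then

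$$z(E(U))=\tfrac12\,y(E(R))+\tfrac12\,y(E(R\cup\{u\}))\le|R|=|U|-1.\qquad\square$$

A distribution on spanning trees is *$\lambda$-uniform* if the probability of $T$ is proportional to $\prod_{f\in T}\lambda_f$. It can be sampled in polynomial time.

**Theorem 2.3 ([AGMOS17]).** *Given a rational point $z$ of the spanning tree polytope and $\eta>0$, one can find $\lambda\ge0$ such that the $\lambda$-uniform distribution satisfies $\mathbb P[f\in T]\le(1+\eta)z_f$ for every edge $f$. The running time is polynomial in the input size and $1/\eta$.*

Fix $0<\varepsilon\le10^{-6}$. Let $\mu$ be the distribution on spanning trees of $G^0$ that Theorem 2.3 gives for $\eta=\varepsilon/n$. For $T\sim\mu$ and every cut $S$,

$$\mathbb E[c(T)]\le(1+\varepsilon)c(y),\qquad \mathbb E[\delta(S)_T]\ge2-\varepsilon.\tag{2}$$

For the second inequality, note that $T$ has $n$ edges, and in expectation at most $(1+\eta)(n-2)$ of them lie outside $\delta(S)$.

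For $O\subseteq V$ of even size, an *$O$-join* is an edge set whose odd-degree vertices are exactly those of $O$.

**Theorem 2.4 ([EJ73]).** *A minimum cost $O$-join can be found in polynomial time. Its cost is at most $c(w)$ for every $w\ge0$ such that $w(\delta(S))\ge1$ whenever $|S\cap O|$ is odd.*

### 2.3 Bernoulli-Sum Random Variables

A *Bernoulli sum* is a random variable with the law of a finite sum of independent Bernoulli variables.

**Lemma 2.5 ([BBL09, Pit97]).** *If $T$ is a $\lambda$-uniform spanning tree and $F$ is a fixed set of edges, then $|F\cap T|$ is a Bernoulli sum.*

**Corollary 2.6.** *For $T\sim\mu$ and every cut $S$, the variable $\delta(S)_T-1$ is a Bernoulli sum with mean at least $1-\varepsilon$. In particular, $\mathbb P[\delta(S)_T=1]\le e^{-1+\varepsilon}$.*

*Proof.* Since $\delta(S)_T$ is never zero, one of its Bernoulli summands has success probability 1. Remove that summand. By (2), the remaining success probabilities $b_i$ sum to at least $1-\varepsilon$. Finally, $\prod_i(1-b_i)\le e^{-\sum_i b_i}$. $\square$

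## 3 Warm-up: the Cases $k=3$ and $k=4$

> **Algorithm 1.**
> 1. Compute a minimum spanning tree $M$ of $G$, and sample $T\sim\mu$.
> 2. Let $F$ consist of the edges of $M$ whose one-cut $S$ satisfies $\delta(S)_T=1$. Put $H=M\uplus T\uplus F$.
> 3. If $k=3$, return $H$.
> 4. If $k=4$, let $O$ be the set of odd-degree vertices of $H$. Return $H\uplus J$, where $J$ is a minimum cost $O$-join.

**Lemma 3.1 (Connectivity of the Output).** *$H$ is 3-edge connected, and $H\uplus J$ is 4-edge connected.*

*Proof.* Both $M$ and $T$ cross every cut. If they contribute only two edges to a cut, then each contributes one, and $F$ supplies a third. All degrees of $H\uplus J$ are even, so all its cuts are even. Each has at least three edges, and therefore at least four. $\square$

**Lemma 3.2 (Cost of the Output).** *We have $\mathbb E[c(H)]\le(2+\varepsilon+e^{-1+\varepsilon})\,c(y)$ and $c(J)\le c(y)/2$.*

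*Proof.* By Fact 2.2, some spanning tree of $G^0$ costs at most $c(y)$. Its image in $G$ is connected and spanning, so $c(M)\le c(y)$.

The one-cuts of $M$ do not depend on $T$. By Corollary 2.6, each edge of $M$ therefore belongs to $F$ with probability at most $e^{-1+\varepsilon}$. Together with (2), this proves the first bound. The second is Theorem 2.4 with $w=y/2$. $\square$

Since $c(y)=2c(x)/k$, Algorithm 1 has factor $\rho_k+O(\varepsilon)$ for $k=3,4$.

## 4 Main Algorithm and Proof of Main Theorem

In this section $k=2t-1$.

> **Algorithm 2.**
> 1. Sample $T_1,\dots,T_t\sim\mu$ independently. Put $T^*=T_1\uplus\dots\uplus T_t$ and $F=\emptyset$.
> 2. For every $S$ that is a one-cut of at least one tree:
>    - Let $I(S)=\{i:\delta(S)_{T_i}=1\}$ and $D(S)=(k-\delta(S)_{T^*})^+$.
>    - Choose a uniformly random subset of $I(S)$ of size $D(S)$.
>    - For each chosen $i$, add the unique edge of $T_i\cap\delta(S)$ to $F$.
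> 3. Return $T^*\uplus F$.

Step 2 examines at most $tn$ cuts. Below we use the notation $I(S)$ and $D(S)$ for all cuts.

**Lemma 4.1 (Connectivity of the Output).** *Algorithm 2 is well defined, and its output is $k$-edge connected.*

*Proof.* A tree $T_i$ with $i\notin I(S)$ crosses $S$ at least twice, so $\delta(S)_{T^*}\ge2t-|I(S)|$. Hence $D(S)\le|I(S)|$, and the required subset exists. In particular, every cut with $D(S)>0$ is examined in Step 2, where it receives its $D(S)$ missing edges. $\square$

For a cut $S$, write $p_S=\mathbb P_{T\sim\mu}[\delta(S)_T=1]$.

**Lemma 4.2 (Exact Probability of Doubling).** *Condition on $T_i$, and let $S$ be one of its one-cuts. The probability that $i$ is chosen for $S$ is*

$$\frac{\mathbb E[D(S)]}{t\,p_S},$$

*where the expectation is unconditional.*

*Proof.* Given $T_i$, the probability in question is the expectation of $D(S)/|I(S)|$ over the other trees. This ratio depends on $T_i$ only through the fact that $\delta(S)_{T_i}=1$. The trees are independent and identically distributed, so the probability is a number $\pi_S$ that depends on neither $i$ nor the particular tree $T_i$.

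Now remove the conditioning. Each index is chosen for $S$ with probability $p_S\pi_S$, and exactly $D(S)$ indices are chosen. Therefore $t\,p_S\pi_S=\mathbb E[D(S)]$. $\square$

To bound this probability, define

$$\gamma_3=5e^{-2},\qquad\gamma_4=19e^{-3}.$$

When $\varepsilon=0$, the next inequality becomes an equality in the Poisson(1) limit.

**Lemma 4.3 (Expected Deficit of a Cut).** *Let $t\in\{3,4\}$. Let $Y$ be a Bernoulli sum with mean at least $1-\varepsilon$ and $p=\mathbb P[Y=0]>0$. If $W$ is the sum of $t$ independent copies of $Y$, then*

$$\Phi(Y):=\frac{\mathbb E[(t-1-W)^+]}{p}\le\frac{\gamma_t}{(1-\varepsilon)^{t-1}}.$$

*Proof.* Let $b_i<1$ be the success probabilities of $Y$, and let $m=\sum_ib_i$. We first show that $\Phi(Y)\le\gamma_t$ when $m\ge1$. Put

$$A=\sum_i\frac{b_i}{1-b_i},\qquad s=A-1=(m-1)+\sum_i\frac{b_i^2}{1-b_i}\ge0.$$

The generating function of $W$ is $p^t\prod_i\big(1+\frac{b_i}{1-b_i}\xi\big)^t$. Its coefficients are at most those of $p^te^{tA\xi}$, so

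$$\mathbb P[W=j]\le p^t\,\frac{(tA)^j}{j!}.\tag{3}$$

We also have, for every $\alpha\ge0$,

$$p=e^{-m}\prod_i(1-b_i)e^{b_i},\qquad 1+\alpha s\le e^{\alpha(m-1)}\prod_i\Big(1+\frac{\alpha b_i^2}{1-b_i}\Big).\tag{4}$$

*The case $t=3$.* By (3), $\Phi(Y)\le p^2(2+3A)=5p^2(1+\frac35s)$. Applying (4) with $\alpha=\frac35$ gives

$$\Phi(Y)\le5e^{-2}\,e^{-\frac75(m-1)}\prod_i g(b_i),\qquad g(b)=(1-b)\,e^{2b}\big(1-b+\tfrac35b^2\big).$$

We have $g(0)=1$ and

$$g'(b)=-\tfrac b5\,(4-7b+6b^2)\,e^{2b}.$$

The quadratic has negative discriminant, so $g'\le0$ on $[0,1]$. Thus $0\le g\le1$ there, and $\Phi(Y)\le\gamma_3$.

*The case $t=4$.* By (3),

$$\Phi(Y)\le p^3(3+8A+8A^2)=p^3(19+24s+8s^2)\le19p^3\big(1+\tfrac23s\big)^2.$$

Let $Q(b)=1-b+\frac23b^2$, which is positive. Applying (4) with $\alpha=\frac23$ gives

$$\Phi(Y)\le19e^{-3}\,e^{-\frac53(m-1)}\prod_i h(b_i),\qquad h(b)=(1-b)\,e^{3b}\,Q(b)^2.$$

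Here

$$h'(b)=-\tfrac b3\,(1-2b)(1-3b)\,Q(b)\,e^{3b}.$$

On $[0,1]$ the function $h$ increases only between $\frac13$ and $\frac12$, so its maximum is attained at $0$ or $\frac12$. We have $h(0)=1$, and $h(\frac12)=\frac29e^{3/2}<1$ because $e^3<\frac{81}4$. Hence $\Phi(Y)\le\gamma_4$.

*General mean.* Let $Y'$ be $Y$ plus an independent Bernoulli variable with success probability $\varepsilon$. Then $\mathbb E[Y']\ge1$ and $\mathbb P[Y'=0]=(1-\varepsilon)p$. In $t$ independent copies of $Y'$, all the added variables vanish with probability $(1-\varepsilon)^t$. Therefore

$$\gamma_t\ge\Phi(Y')\ge(1-\varepsilon)^{t-1}\Phi(Y).\qquad\square$$

**Lemma 4.4 (Expected Cost of the Repair).** *For $t\in\{3,4\}$,*

$$\mathbb E[c(F)]\le\frac{1+\varepsilon}{(1-\varepsilon)^{t-1}}\,\gamma_t\,c(y).$$

*Proof.* Fix a cut $S$ with $p_S>0$, and let $W=\sum_{i=1}^t(\delta(S)_{T_i}-1)$. Then $D(S)=(t-1-W)^+$. By Corollary 2.6 and Lemma 4.3,

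$$\frac{\mathbb E[D(S)]}{p_S}\le\gamma':=\frac{\gamma_t}{(1-\varepsilon)^{t-1}}.$$

Condition on $T_i$. Each of its edges lies in at most one of its one-cuts, so by Lemma 4.2 it is doubled on behalf of $T_i$ with probability at most $\gamma'/t$. The expected cost of these copies is thus at most $(\gamma'/t)\,\mathbb E[c(T_i)]$. Sum over the $t$ trees and apply (2). $\square$

*Proof of Theorem 1.1 and Corollary 1.2.* For $k=3,4$ we use Algorithm 1, analyzed in Lemmas 3.1 and 3.2. For $k=5,7$ we use Algorithm 2 with $t=3,4$. Its output is feasible by Lemma 4.1. By (2) and Lemma 4.4, its expected cost is at most

$$(1+\varepsilon)\Big(t+\frac{\gamma_t}{(1-\varepsilon)^{t-1}}\Big)\cdot\frac2k\,c(x),$$

and $2(t+\gamma_t)/k=\rho_k$.

In all four cases the expected cost is at most $(\rho_k+3\varepsilon)\,c(x)$. Numerically,

$$\rho_3<1.57859,\qquad\rho_4<1.43395,\qquad\rho_5<1.47068,\qquad\rho_7<1.41314.$$

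Taking $\varepsilon=10^{-6}$ proves the theorem, and letting $\varepsilon\to0$ proves the corollary. $\square$

## 5 Conclusion

For odd $k$ the integrality gap of (1) is at least $1+1/k$. To see this, take an $n$-cycle with unit costs. Giving every edge the value $k/2$ is fractionally feasible. In an integral solution, any two edges of the cycle have total multiplicity at least $k$, so all but one have multiplicity at least $(k+1)/2$. The ratio of the costs tends to at least $1+1/k$ as $n\to\infty$. The gap for $k=3$ therefore lies between $4/3$ and $1.579$.

We do not know whether $3$-ECSM has a $3/2$-approximation; by Theorem 1.1, every other $k$ now does. The larger question is whether $1+1/k$ is achievable for all $k$. This would follow if a fractional $k$-edge connected solution could always be rounded to a $(k-1)$-edge connected one at no extra cost, the guarantee left open in [KS25].
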